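\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\tnorm}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\op}[1]{\mathcal{#1}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\vh}{\hat{v}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\be}{\mathbf{e}}
\DeclareMathOperator{\negeig}{neg}

\title{A short proof of the instability criteria for the relativistic
Vlasov-Maxwell system on unbounded domains}
\author{Claude}
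\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ben-Artzi and Holding proved that a confined, possibly non-monotone,
equilibrium of the relativistic Vlasov-Maxwell system is linearly unstable when
the numbers of negative eigenvalues of certain Schr\"odinger operators satisfy
an inequality. A short proof is given which covers at once their two settings,
the one and one-half dimensional and the cylindrically symmetric. It uses no
approximation scheme: after one exact elimination, the growth rate is found as a
zero of a continuous min-max value. A lower bound on the number of growing modes
is obtained as well.
\end{abstract}

\tableofcontents

\section{Introduction}
We give a simple proof of the instability theorems of Ben-Artzi and Holding
\cite{BH} for the relativistic Vlasov-Maxwell (RVM) system. With all physical
constants equal to $1$, the densities $f^\pm(t,x,v)\ge0$ of the two species obey
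\begin{equation}\label{eq:vlasov}
\partial_tf^\pm+\vh\cdot\nabla_xf^\pm
\pm\big(\bE+\bE^{ext}+\vh\times(\bB+\bB^{ext})\big)\cdot\nabla_vf^\pm=0,
\end{equation}
where $\vh=v/\langle v\rangle$, $\langle v\rangle=\sqrt{1+|v|^2}$, and the
external fields are prescribed. The fields generated by the plasma satisfy
\begin{equation}\label{eq:maxwell}
\nabla\cdot\bE=\rho,\quad\nabla\cdot\bB=0,\quad
\partial_t\bB=-\nabla\times\bE,\quad\partial_t\bE=\nabla\times\bB-\bj,
\end{equation}
with $\rho=\int(f^+-f^-)\,dv$ and $\bj=\int\vh(f^+-f^-)\,dv$.

\paragraph{Novelty of the proof.}
The criteria are those of \cite{BH}. What is new is the following.

\emph{No approximation:} the proof in \cite{BH} adds a confining potential,
truncates to finite dimensions, and undoes both steps with the spectral
approximation theorem of a separate paper \cite{BHapprox}. All of this is
replaced by Proposition \ref{prop:crossing}, whose proof takes half a page.

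\emph{Less information at the endpoints:} we need only one inequality for a
quadratic form at a small growth rate, and one at a large growth rate. The
inverses of the Schr\"odinger operators and their eigenvalue counts do not have
to be followed as the growth rate tends to zero.

\emph{The number of modes:} the amount by which the criterion is satisfied
bounds the number of growing modes from below.

\subsection{Main results}
\paragraph{The physical setting.}
We have $x\in\R^d$ and $v\in\R^n$. In the \emph{$1.5d$ case} $(d,n)=(1,2)$. In
the \emph{$3d$ case} $d=n=3$ and all quantities are cylindrically symmetric. The
symmetry is generated by the vector field
\[
\xi=\be_2\quad(1.5d),\qquad\qquad\xi=r\be_\theta=(-x_2,x_1,0)\quad(3d).
\]

\paragraph{The equilibrium.}
Let $\phi^0$ and $\bA^0$ be the equilibrium potentials, \emph{external parts
included}. They respect the symmetry, and $\bA^0$ is parallel to $\xi$. As in
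\cite{BH}, the fields $\bE^0=-\nabla\phi^0$ and $\bB^0=\nabla\times\bA^0$ are
understood to be regular enough to define particle trajectories.\footnote{The
reader may take them to be locally Lipschitz. Continuous $W^{1,1}_{loc}$ fields,
as in \cite[Section 7]{BH}, are also allowed: cut off the potentials far from
the plasma, and use that a bounded, divergence-free $W^{1,1}_{loc}$ vector field
has a unique measure preserving flow, defined almost everywhere \cite{DL}.}
These are the integral curves of
\[
\op D_\pm=\vh\cdot\nabla_x\pm(\bE^0+\vh\times\bB^0)\cdot\nabla_v,
\]
and they conserve $e^\pm=\langle v\rangle\pm\phi^0$ and
$p^\pm=\xi\cdot(v\pm\bA^0)$. We consider equilibria
\[
0\le f^{0,\pm}=\mu^\pm(e^\pm,p^\pm),\qquad\mu^\pm\in C^1,
\]
with compact support in $x$, whose partial derivatives satisfy
\begin{equation}\label{eq:decay}
|\mu^\pm_e|+|\mu^\pm_p|\le w^\pm:=c(1+|e^\pm|)^{-\alpha}
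\qquad\text{for some }c>0,\ \alpha>n.
\end{equation}
No sign is imposed on $\mu_e^\pm$. We fix a compact interval ($1.5d$) or cube
($3d$) $\Omega$ containing the spatial support.\footnote{In \cite{BH}, $\Omega$
is the support itself. The $3d$ operators do not depend on this choice. In the
$1.5d$ case a disconnected $\Omega$ is excluded by the hypothesis of Theorem
\ref{thm:1}, as $\op A_1^0$ annihilates locally constant functions.}

\paragraph{The main results.}
Two definitions are needed for the statements.

\begin{definition}[Spectral instability]
A \emph{purely growing mode} is a nonzero distributional solution
$e^{\lambda t}(f^\pm(x,v),\bE(x),\bB(x))$, $\lambda>0$, of the linearised
system. An equilibrium that has one is \emph{spectrally unstable}.
\end{definition}

\begin{definition}
We write $\negeig(\op A)$ for the total multiplicity of the negative eigenvalues
of a self-adjoint operator $\op A$. Zero is an \emph{$L^6$-eigenvalue} of a
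Schr\"odinger operator $\op A$ on $\R^3$ if $\op Ah=0$ in distributions for some
nonzero $h\in H^2_{loc}\cap L^6$ with $\nabla h\in L^2$, in the symmetry class
on which $\op A$ acts.
\end{definition}

The operators $\op A_i^0$ and $\op B^0$ act on functions of $x$, and are written
out in Sections \ref{sec:15} and \ref{sec:cyl}. In both cases we set
\[
\op L^0=\op A_2^0+(\op B^0)^*(\op A_1^0)^{-1}\op B^0.
\]
Lemma \ref{lem:A} shows that this is well defined under the hypotheses below.

\begin{theorem}[$1.5d$ case; {\cite[Theorem 1.1]{BH}}]\label{thm:1}
Suppose that $0$ is not in the spectrum of $\op A_1^0$ and that
\[
\negeig(\op L^0)>\nu:=\negeig(\op A_1^0).
\]
Then the equilibrium is spectrally unstable.
\end{theorem}

\begin{theorem}[$3d$ case; {\cite[Theorem 1.2]{BH}}]\label{thm:2}
Suppose that $0$ is neither an eigenvalue of $\op A_1^0$ nor an $L^6$-eigenvalue
of $\op A_3^0$, and that
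\[
\negeig(\op L^0)>\nu:=\negeig(\op A_1^0)+\negeig(\op A_3^0).
\]
Then the equilibrium is spectrally unstable.
\end{theorem}

In either case we shall find at least $\negeig(\op L^0)-\nu$ linearly
independent purely growing modes, with $f^\pm\in L^1\cap L^2$ and
$\bE,\bB\in H^1$.

The idea is as follows. Growing modes arise from the kernel of a symmetric form
$\fm^\lambda$ on the potentials. This form has infinitely many positive and
infinitely many negative directions, so its negative eigenvalues cannot be
counted. However, the plasma contributes only a term of order zero, supported in
$\Omega$ and bounded uniformly in $\lambda$. By Poincar\'e's inequality, all but
finitely many of the directions that are negative in vacuum therefore stay
negative \emph{for every $\lambda$}. Maximising over them preserves the kernel
and leaves a form of finite index. Its min-max values are continuous in
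$\lambda$, and the hypothesis makes one of them pass through zero.

\subsection{Previous results}
\paragraph{Stability theory.}
The search for growing modes through a family of self-adjoint operators goes
back to Lin \cite{Lin01} and, for the RVM system, to Lin and Strauss
\cite{LS07,LS08}. For monotone equilibria they showed that the number of growing
modes equals $\negeig(\op L^0)$. In three dimensions they use monotonicity to
eliminate the electric potential, and then truncate the remaining indefinite
operator and pass to a limit. Non-monotone periodic equilibria were treated by
truncation in \cite[Section 9]{LS08} and \cite{BA11,BA11b}, and unbounded
domains in \cite{BH}. The later Hamiltonian approach of Lin \cite{Lin21} and of
Holmer and Zhang \cite{HZ} avoids truncation but requires $\mu_e<0$. We know of
no proof of Theorems \ref{thm:1} and \ref{thm:2} other than the original one.

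From \cite{BH} we keep the choice of gauge, the signs that make the field
equations symmetric, the use of Rellich's theorem to turn strong convergence
into uniform convergence, and the recovery of Maxwell's equations from charge
conservation. The observation that zero total charge improves $L^6$ to $L^2$ is
also used there, and is attributed to \cite{LS07}.

\paragraph{Indefinite forms.}
Maximising over a negative subspace is the linear case of the saddle point
reduction of Amann \cite{Amann} and Castro and Lazer \cite{CL}. It also
underlies the min-max principle in spectral gaps of \cite{DES}. Proposition
\ref{prop:crossing} is an elementary instance of the principle that nonzero
spectral flow forces a kernel, see \cite{FPR}. None of these theories is needed
below.

\subsection{The \texorpdfstring{$1.5d$}{1.5d} case}\label{sec:15}
We identify $x$ with $(x,0,0)$ and $v$ with $(v_1,v_2,0)$, and the fields are
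$\bE=(E_1,E_2,0)$ and $\bB=(0,0,B)$. For a growing mode, \eqref{eq:maxwell}
reads
\begin{equation}\label{eq:maxwell15}
\partial_xE_1=\rho,\quad\lambda E_1=-j_1,\quad
\lambda E_2+\partial_xB=-j_2,\quad\lambda B=-\partial_xE_2.
\end{equation}
Here and in the $3d$ case, $\op Q^0_\pm$ is the orthogonal projection onto
$\ker\op D_\pm$ in the $w^\pm$-weighted $L^2$ space (see Section
\ref{sec:flow}). \emph{From now on we usually drop the index $\pm$, and every
integral in $v$ includes a sum over the two species.} The operators are
\begin{align*}
\op A_1^0\phi&=-\partial_x^2\phi+\int\mu_e(\op Q^0-1)\phi\,dv,\\
\op A_2^0\psi&=-\partial_x^2\psi-\Big(\int\mu_p\vh_2\,dv\Big)\psi
 -\int\mu_e\vh_2\op Q^0[\vh_2\psi]\,dv,\\
\op B^0\psi&=\Big(\int\mu_p\,dv\Big)\psi+\int\mu_e\op Q^0[\vh_2\psi]\,dv.
\end{align*}
The first acts on functions of mean zero in $L^2(\Omega)$, with Neumann boundary
conditions. The second acts in $L^2(\R)$ with domain $H^2(\R)$.

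\subsection{The cylindrically symmetric case}\label{sec:cyl}
A function or vector field is \emph{symmetric} if its cylindrical components do
not depend on $\theta$. A symmetric field splits as $\bA=a+b$, where
$a=A_\theta\be_\theta$ is \emph{toroidal} and $b=A_r\be_r+A_z\be_z$ is
\emph{poloidal}. With $\sigma=\operatorname{diag}(1,-1,1)$, these are the odd
and even parts of $\bA$ under the isometry $\bA\mapsto\sigma\bA(\sigma\,\cdot)$.
The splitting therefore preserves $H^1$, commutes with $\Delta$, and is
orthogonal both in $L^2$ and for the Dirichlet form. An equation whose terms all
lie in one of these symmetry classes need only be tested against that class, as
one sees by averaging the test function.

On symmetric scalars $\phi$, toroidal fields $a$ and poloidal fields $b$ in
$L^2(\R^3)$ we define
\begin{align*}
\op A_1^0\phi&=-\Delta\phi+\int\mu_e(\op Q^0-1)\phi\,dv,\\
\op A_2^0a&=-\Delta a-\Big(\int r\mu_p\vh_\theta\,dv\Big)a
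 -\int\mu_e\vh_\theta\be_\theta\,\op Q^0[\vh\cdot a]\,dv,\\
\op A_3^0b&=-\Delta b-\int\mu_e(\vh_r\be_r+\vh_z\be_z)\,\op Q^0[\vh\cdot b]\,dv,\\
\op B^0a&=\int\mu_e(\op Q^0-1)[\vh\cdot a]\,dv,
\end{align*}
the first three with domain $H^2$. These are the operators
$\widetilde{\op A}^0_i$ and $\widetilde{\op B}^0_1$ of \cite{BH}.

\subsection{Organization of the paper}
Section \ref{sec:background} contains the abstract argument. The form
$\fm^\lambda$ is introduced in Section \ref{sec:equiv}, for both cases together,
and is shown to have a kernel in Section \ref{sec:solving}. The theorems follow
in Section \ref{sec:proofs}. Three lemmas on the operators are collected in
Section \ref{sec:properties}, which relies only on Sections
\ref{sec:background} and \ref{sec:equiv}.

\section{Background, Definitions and Notation}\label{sec:background}
All spaces are real. For functions of $x$, $\norm\cdot$ is the $L^2$ norm and
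$\norm\cdot_\Omega$ is the $L^2(\Omega)$ norm. For a bilinear form we abbreviate
$\fm(u,u)$ to $\fm(u)$.

\subsection{Basic facts}
For a bounded self-adjoint operator $\op S$ on an infinite-dimensional Hilbert
space, put
\[
\tau_i(\op S)=\inf_{\dim G=i}\ \max_{h\in G,\ \norm h=1}\ip{\op Sh}{h}.
\]
Clearly $|\tau_i(\op S)-\tau_i(\op S')|\le\norm{\op S-\op S'}$. The min-max
principle \cite[Section XIII.1]{RS} states that if $\tau_i(\op S)$ lies below
the essential spectrum, then it is the $i$th eigenvalue, counted from below with
multiplicity.

\begin{lemma}\label{lem:poincare}
For each $\varepsilon>0$ the inequality
$\norm h_\Omega^2\le\varepsilon\norm{\nabla h}_\Omega^2$ holds on a closed
subspace of finite codimension in $H^1(\Omega)$.
\end{lemma}
\begin{proof}
Cut $\Omega$ into small equal cubes (or intervals), require $h$ to have mean
zero on each, and add up the Poincar\'e inequalities.
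\end{proof}

In particular, if $\op K$ is symmetric and
$|\ip{\op Kh}{h}|\le C\norm h_\Omega^2$, then the form of $-\Delta+\op K$ is
non-negative on a subspace of finite codimension. The negative spectral subspace
is then finite-dimensional, and $\negeig(-\Delta+\op K)$ is the largest
dimension of a subspace of the form domain on which the form is negative
definite.

\subsection{Kernels of continuous families of indefinite operators}
\begin{proposition}\label{prop:crossing}
Let $H=X\oplus Y$ be an orthogonal sum of Hilbert spaces with $\dim X=\infty$.
Let $\op M^\lambda$, $\lambda\in[\lambda_*,\lambda^*]$, be a norm continuous
family of bounded self-adjoint operators on $H$, with forms $\fm^\lambda$.
Assume that for some integers $\kappa>\nu\ge0$:
\begin{enumerate}[(i)]
\item There are $c>0$ and closed subspaces $X'\subset X$ and $Y'\subset Y$ of
finite codimension such that, for all $\lambda$,
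$\fm^\lambda(u)\ge c\norm u_H^2$ on $X'$ and
$\fm^\lambda(u)\le-c\norm u_H^2$ on $Y'$.
\item $\fm^{\lambda^*}\ge0$ on $X$.
\item There are a $\kappa$-dimensional subspace $F\subset X$ and a closed
subspace $W$ of codimension at most $\nu$ in $F\oplus Y$ such that
$\fm^{\lambda_*}\le0$ on $W$.
\end{enumerate}
Then $\sum_\lambda\dim\ker\op M^\lambda\ge\kappa-\nu$.
\end{proposition}

\begin{proof}
The closed subspace $Z=Y'\cap W$ has finite codimension $N$ in $Y$. Let $V$ be
its orthogonal complement in $H$, so that $X$ has codimension $N$ in $V$. On
$V\oplus Z$ write
\[
\op M^\lambda=\begin{bmatrix}\op P^\lambda&(\op C^\lambda)^*\\
\op C^\lambda&-\op N^\lambda\end{bmatrix},\qquad
\op S^\lambda=\op P^\lambda+(\op C^\lambda)^*(\op N^\lambda)^{-1}\op C^\lambda.
\]
Since $\op N^\lambda\ge c$, the operators $\op S^\lambda$ on $V$ are well
defined and norm continuous. The map
$h\mapsto h+(\op N^\lambda)^{-1}\op C^\lambda h$ is a bijection from
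$\ker\op S^\lambda$ to $\ker\op M^\lambda$, and completing the square gives
\begin{equation}\label{eq:max}
\ip{\op S^\lambda h}{h}=\max_{z\in Z}\fm^\lambda(h+z)\ge\fm^\lambda(h),
\qquad h\in V.
\end{equation}
Thus $\op S^\lambda\ge c$ on $X'$, which has finite codimension in $V$. So the
essential spectrum of $\op S^\lambda$ lies in $[c,\infty)$.

Let $N<i\le N+\kappa-\nu$. Every $i$-dimensional subspace of $V$ contains a unit
vector of $X$, so $\tau_i(\op S^{\lambda^*})\ge0$ by (ii) and \eqref{eq:max}. On
the other hand, $Z\subset W$ and $Z$ has codimension $N+\kappa$ in $F\oplus Y$,
so $\dim(W\cap V)\ge N+\kappa-\nu$. For $h\in W\cap V$ we have $h+Z\subset W$.
Hence $\tau_i(\op S^{\lambda_*})\le0$ by (iii) and \eqref{eq:max}.

By the intermediate value theorem, $\tau_i(\op S^{\lambda_i})=0$ for some
$\lambda_i$. By the min-max principle, $\dim\ker\op S^\lambda$ is at least the
number of $i$ with $\lambda_i=\lambda$.
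\end{proof}

\section{An equivalent problem}\label{sec:equiv}
\subsection{The flow and the functional spaces}\label{sec:flow}
Let $\Gamma$ be the disjoint union of the two sets $\{f^{0,\pm}>0\}$. Outside
$\Gamma$ the function $f^0$ is minimal, so its gradient
\[
\nabla_vf^0=\mu_e\vh+\mu_p\xi
\]
vanishes. As $\vh$ and $\xi$ are independent almost everywhere,
$\mu_e=\mu_p=0$ a.e.\ outside $\Gamma$. Only values on $\Gamma$ thus enter the
operators, and we work in $L^2_w=L^2(\Gamma,w\,dx\,dv)$. By \eqref{eq:decay},
$\sup_\Omega\int w\,dv<\infty$, so functions in $L^2(\Omega)$ define elements of
$L^2_w$ with $\norm h_w\le C\norm h_\Omega$. We also have
\begin{equation}\label{eq:perfect}
\int G\cdot(\mu_e\vh+\mu_p\xi)\,dv=0
\end{equation}
for every smooth, bounded, divergence-free field $G(v)$. Indeed, $f^0$ differs
from a constant by $O(R^{1-\alpha})$ on the sphere $|v|=R$, so by the divergence
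theorem the integral over $|v|<R$ is $O(R^{n-\alpha})$.

A trajectory starting in $\Gamma$ stays there, and is bounded because $e$ is
conserved. So the flow $\Phi_s$ on $\Gamma$ exists for all times. It preserves
$dx\,dv$, $w$, $\mu_e$ and $\mu_p$, and in the $3d$ case it commutes with
rotations about the axis. By Stone's theorem the generator $\op D$ of
$h\mapsto h\circ\Phi_s$ is skew-adjoint on $L^2_w$. Its domain contains the
smooth functions of $x$, hence all of $H^1(\Omega)$, and
$\op Dh=\vh\cdot\nabla h$ for such $h$. We set
\[
\op Q^\lambda=\lambda(\lambda+\op D)^{-1}\quad(\lambda>0),\qquad
\op Q^0=\text{the orthogonal projection onto }\ker\op D.
\]
In both cases $\bE^0(\sigma x)=\sigma\bE^0(x)$ and
$\bB^0(\sigma x)=\sigma\bB^0(x)$. Consequently, if $(x(s),v(s))$ is a trajectory
then so is $(\sigma x(-s),-\sigma v(-s))$. The operator
\[
(\op Rh)(x,v)=h(\sigma x,-\sigma v)
\]
fixes $e$ and $p$, and is an orthogonal involution of $L^2_w$ with
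$\op R\op D\op R=-\op D$.

The unknown potentials are written $u=(a,y)\in H=X\oplus Y$, with $y=(\phi,b)$.
The spaces carry the $H^1$ norm and are as follows.
\begin{itemize}
\item $1.5d$: $a=\psi\be_2$ with $\psi\in H^1(\R)$, $\phi\in H^1(\Omega)$ has
mean zero, and $b=0$. We identify $a$ with $\psi$, and put $\nabla\phi=0$
outside $\Omega$.
\item $3d$: $a,\phi,b\in H^1(\R^3)$ are symmetric, $a$ is toroidal and $b$ is
poloidal.
\end{itemize}
To each $u$ we associate
\begin{equation}\label{eq:fields}
\bA=a+b,\quad\bE=-\nabla\phi-\lambda\bA,\quad\bB=\nabla\times\bA,\quad
\ell u=\vh\cdot\bA-\phi.
\end{equation}
The map $\ell$ is bounded from $L^2(\Omega)$ to $L^2_w$. Under $\op R$ the
functions $\phi$, $\xi\cdot a$ and $\vh\cdot a$ are even, while $\vh\cdot b$ is
odd.

\subsection{Inverting the linearised Vlasov equation}
For $\lambda\ge0$ and $u\in H$ define, on $\Gamma$,
\begin{equation}\label{eq:g}
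g=\mu_e\phi+\mu_p\,\xi\cdot a+\mu_e\op Q^\lambda\ell u,\qquad f^\pm=\pm g^\pm,
\end{equation}
and extend by zero. Since $\norm{\op Q^\lambda}\le1$, we have
$\norm{g/w}_w\le C\norm u_\Omega$. By Cauchy-Schwarz, $g\in L^1\cap L^2$, and
the densities $\rho=\int g\,dv$ and $\bj=\int\vh g\,dv$ satisfy
\begin{equation}\label{eq:rhoj}
\norm\rho+\norm\bj\le C\norm u_\Omega
\end{equation}
with $C$ independent of $\lambda$. They are supported in $\Omega$, and symmetric
in the $3d$ case.

\begin{lemma}\label{lem:vlasov}
For $\lambda>0$ the linearised Vlasov equation and the continuity equation,
\[
(\lambda+\op D)g=-(\bE+\vh\times\bB)\cdot\nabla_vf^0,\qquad
\lambda\rho+\nabla\cdot\bj=0,
\]
hold in distributions on $\R^d\times\R^n$ and $\R^d$, respectively.
\end{lemma}
\begin{proof}
The symmetry gives $\xi\cdot\nabla\phi=0$ and
$(\xi\cdot\nabla)\bA=(\bA\cdot\nabla)\xi$. As $\nabla\xi$ is antisymmetric, it
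follows that $\xi\times\bB=\nabla(\xi\cdot\bA)=\nabla(\xi\cdot a)$. Therefore
\[
-(\bE+\vh\times\bB)\cdot\vh=\op D\phi+\lambda\vh\cdot\bA,\qquad
-(\bE+\vh\times\bB)\cdot\xi=(\lambda+\op D)(\xi\cdot a).
\]
(The second formula is the usual Noether identity, cf.\ \cite[Section 2]{HZ}.)
Let $\beta$ be $\mu_e$ or $\mu_p$, let $h$ be in the domain of $\op D$, and let
$\zeta$ be a test function. Differentiating
$\iint_\Gamma\beta(h\circ\Phi_s)\zeta=\iint_\Gamma\beta h(\zeta\circ\Phi_{-s})$
at $s=0$ shows that $\op D(\beta h)=\beta\op Dh$ in distributions. Hence
\[
(\lambda+\op D)g=\mu_e(\op D\phi+\lambda\vh\cdot\bA)
+\mu_p(\lambda+\op D)(\xi\cdot a),
\]
which is the first equation. Both $g$ and the right side are integrable, and the
coefficients of $\op D$ are bounded for $x\in\Omega$, so we may integrate in
$v$. The second equation then follows from \eqref{eq:perfect} with
$G=\bE+\vh\times\bB$.
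\end{proof}

\subsection{Reformulating Maxwell's equations}
Let $\vartheta=0$ in the $1.5d$ case and $\vartheta=1$ in the $3d$ case. For
$\lambda\ge0$ and $u,u'\in H$, with $g,\rho,\bj$ determined by $u$, define
\begin{align}
\fk^\lambda(u,u')&=\iint g\,\op R\ell u'\,dv\,dx
=\int\big(\bj\cdot a'-\bj\cdot b'-\rho\phi'\big)\,dx,\label{eq:k}\\
\fm^\lambda(u,u')&=\ip{\nabla a}{\nabla a'}+\lambda^2\ip{a}{a'}
-\ip{\nabla y}{\nabla y'}-\vartheta\lambda^2\ip{y}{y'}-\fk^\lambda(u,u').
\label{eq:m}
\end{align}
By \eqref{eq:rhoj} there is a constant $C_0>0$ such that
\begin{equation}\label{eq:kbound}
|\fk^\lambda(u,u')|\le C_0\norm u_\Omega\norm{u'}_\Omega
\qquad\text{for all }\lambda\ge0.
\end{equation}
Let $\op M^\lambda$ be the bounded operator that represents $\fm^\lambda$ in the
inner product of $H$. We shall see in Section \ref{sec:proofs} that
$\op M^\lambda u=0$ implies Maxwell's equations.

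\section{Solving the equivalent problem}\label{sec:solving}
Assume the hypotheses of Theorem \ref{thm:1} or Theorem \ref{thm:2}, and let
$\kappa=\negeig(\op L^0)$. By Lemma \ref{lem:M} below, $\op M^\lambda$ is
self-adjoint and norm continuous for $\lambda>0$. We check the three conditions
of Proposition \ref{prop:crossing}.

\subsection{The form for small \texorpdfstring{$\lambda$}{lambda}}
Let $\fq$ be the form on $Y$ of $\op A_1^0$ ($1.5d$) or of
$\op A_1^0\oplus\op A_3^0$ ($3d$), and put
\[
\op Ta=\big((\op A_1^0)^{-1}\op B^0a,\,0\big),\qquad
\tnorm u^2=\norm a_{H^1}^2+\norm{\nabla y}^2.
\]
By Lemma \ref{lem:A}, $\op T$ takes values in $Y$, and
$\fq(y)\ge\delta\norm{\nabla y}^2$, with $\delta>0$, on a closed subspace $Y_+$
of codimension at most $\nu$ in $Y$. Let $F\subset X$ be the span of the
eigenfunctions of $\op L^0$ with negative eigenvalues. Then
\[
W=\{(a,y):\ a\in F,\ y-\op Ta\in Y_+\}
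\]
is closed and has codimension at most $\nu$ in $F\oplus Y$. Completing the
square in Lemma \ref{lem:M}(b), we find $\delta'>0$ such that
\[
\fm^0(u)=\ip{\op L^0a}{a}-\fq(y-\op Ta)\le-\delta'\tnorm u^2,\qquad u\in W.
\]
Here we used that $-\ip{\op L^0a}{a}$ controls both $\norm a_{H^1}^2$ and
$\norm{\nabla\op Ta}^2$ on the finite-dimensional space $F$.

The norm $\tnorm\cdot$ does not control the term
$-\vartheta\lambda^2\norm y^2$ in \eqref{eq:m}. But that term has the favourable
sign and can be dropped, which is why the lack of a spectral gap does no harm.
By Lemma \ref{lem:M}(c), as $\lambda\to0$,
\[
\fm^\lambda(u)\le\fm^0(u)+\lambda^2\norm a^2+|\fk^\lambda(u)-\fk^0(u)|
\le\big(-\delta'+o(1)\big)\tnorm u^2
\]
uniformly on $W$. So (iii) holds for some $\lambda_*>0$.

\subsection{The form for large \texorpdfstring{$\lambda$}{lambda}}
On $X$, \eqref{eq:kbound} gives $\fm^\lambda(u)\ge(\lambda^2-C_0)\norm a^2$. So
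(ii) holds with $\lambda^*=\lambda_*+\sqrt{C_0}$.

\subsection{Finding a non-trivial kernel}
By Lemma \ref{lem:poincare}, applied to each component,
$C_0\norm u_\Omega^2\le\frac12\norm{\nabla u}^2$ on closed subspaces
$X'\subset X$ and $Y'\subset Y$ of finite codimension. For
$\lambda\ge\lambda_*$ we obtain
\begin{align*}
\fm^\lambda(u)&\ge\tfrac12\norm{\nabla a}^2+\lambda_*^2\norm a^2
&&\text{on }X',\\
-\fm^\lambda(u)&\ge\tfrac12\norm{\nabla y}^2+\vartheta\lambda_*^2\norm y^2
&&\text{on }Y'.
\end{align*}
This is (i), since in the $1.5d$ case $\norm{\nabla y}$ is an equivalent norm on
$Y$. Proposition \ref{prop:crossing} now yields
\begin{equation}\label{eq:count}
\sum_{\lambda>0}\dim\ker\op M^\lambda\ge\negeig(\op L^0)-\nu>0.
\end{equation}

\section{Proofs of the main theorems}\label{sec:proofs}
Let $\lambda>0$ and $u\in\ker\op M^\lambda$, and define $(f^\pm,\bE,\bB)$ by
\eqref{eq:fields} and \eqref{eq:g}. The Vlasov equations hold by Lemma
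\ref{lem:vlasov}. We show that Maxwell's equations hold, and that $f^\pm=0$ only
if $u=0$. Modes with distinct growth rates are independent, so \eqref{eq:count}
then gives $\negeig(\op L^0)-\nu$ independent growing modes.

\subsection{The \texorpdfstring{$1.5d$}{1.5d} case}
Testing $\fm^\lambda(u,\cdot)=0$ on $X$ gives
$(\lambda^2-\partial_x^2)\psi=j_2$. As $E_2=-\lambda\psi$ and
$B=\partial_x\psi$, the last two equations of \eqref{eq:maxwell15} follow.

Testing on $Y$ gives
$\int_\Omega\partial_x\phi\,\partial_x\chi=\int_\Omega\rho\chi$ for all
$\chi\in H^1(\Omega)$ of mean zero. The continuity equation implies
$\int\rho=0$, so this holds for all $\chi\in H^1(\Omega)$. That is,
$\partial_xE_1=\rho$ on $\R$. Then $\lambda E_1+j_1$ has derivative
$\lambda\rho+\partial_xj_1=0$ and compact support, so it vanishes.

These equations and \eqref{eq:rhoj} show that $\bE,\bB\in H^1$. If $f^\pm=0$,
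then $\rho=j_2=0$, and so $\psi=0$ and $\phi=0$. Theorem \ref{thm:1} is proved.
\qed

\subsection{The cylindrically symmetric case}
By \eqref{eq:k}, \eqref{eq:m} and the remarks in Section \ref{sec:cyl}, the
equation $\fm^\lambda(u,\cdot)=0$ says that
\[
(\lambda^2-\Delta)\phi=\rho,\qquad(\lambda^2-\Delta)\bA=\bj.
\]
Hence $u\in H^2$, so $\bE,\bB\in H^1$, and $u=0$ if $f^\pm=0$. Moreover
\[
(\lambda^2-\Delta)(\lambda\phi+\nabla\cdot\bA)=\lambda\rho+\nabla\cdot\bj=0,
\]
so the $L^2$ function $\lambda\phi+\nabla\cdot\bA$ vanishes. It follows that
\[
\nabla\cdot\bE=(\lambda^2-\Delta)\phi=\rho,\qquad
\nabla\times\bB-\lambda\bE=(\lambda^2-\Delta)\bA=\bj.
\]
The other two equations in \eqref{eq:maxwell} are immediate from
\eqref{eq:fields}. Theorem \ref{thm:2} is proved. \qed

\section{Properties of the operators}\label{sec:properties}
\begin{lemma}[Properties of $\op Q^\lambda$]\label{lem:Q}
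The contractions $\op Q^\lambda$ are norm continuous for $\lambda>0$ and tend
strongly to $\op Q^0$ as $\lambda\to0$. For $\lambda\ge0$ the operator
$\op R\op Q^\lambda$ is self-adjoint and commutes with multiplication by
$\mu_e/w$.
\end{lemma}
\begin{proof}
Norm continuity follows from the resolvent identity. On $\ker\op D$ we have
$\op Q^\lambda=1$, while
$\op Q^\lambda\op Dh=\lambda(h-\op Q^\lambda h)\to0$. As the range of $\op D$ is
dense in $(\ker\op D)^\perp$, strong convergence follows. Next,
$(\op Q^\lambda)^*=\lambda(\lambda-\op D)^{-1}=\op R\op Q^\lambda\op R$, and the
bounded function $\mu_e/w$ is invariant under $\op R$ and under the flow. This
gives the last statement for $\lambda>0$, and for $\lambda=0$ in the limit.
\end{proof}

\begin{lemma}[Properties of $\fm^\lambda$]\label{lem:M}
\leavevmode
\begin{enumerate}[(a)]
\item $\fm^\lambda$ is symmetric for every $\lambda\ge0$.
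\item In the sense of forms, and without the last term in the $1.5d$ case,
\[
\fm^0(u)=\ip{\op A_2^0a}{a}+2\ip{\op B^0a}{\phi}
-\ip{\op A_1^0\phi}{\phi}-\ip{\op A_3^0b}{b}.
\]
\item $\op M^\lambda$ is norm continuous for $\lambda>0$, and
$\sup_{\tnorm u\le1}|\fk^\lambda(u)-\fk^0(u)|\to0$ as $\lambda\to0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Insert \eqref{eq:g} into \eqref{eq:k}. The term
$(\mu_e\phi+\mu_p\xi\cdot a)\,\vh\cdot b'$ is odd under $\op R$ and integrates
to zero. By \eqref{eq:perfect},
$\int\mu_p\xi\cdot a\,dv=-\int\mu_e\vh\cdot a\,dv$; in particular
$\op B^0a=\int\mu_e(\op Q^0-1)[\vh\cdot a]\,dv$ in both cases. Since $a$ and
$a'$ are parallel to $\xi$, we are left with
\begin{equation}\label{eq:kexplicit}
\begin{split}
\fk^\lambda(u,u')={}&\iint\Big(\mu_e\big(\phi\,\vh\cdot a'+\phi'\,\vh\cdot a
-\phi\phi'\big)+\mu_p(\xi\cdot\vh)\,a\cdot a'\Big)\,dv\,dx\\
&+\iint\mu_e\,(\op R\op Q^\lambda\ell u)\,\ell u'\,dv\,dx.
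\end{split}
\end{equation}
This is symmetric by Lemma \ref{lem:Q}, which proves (a).

The projection $\op Q^0$ commutes with $\op R$. Splitting $\ell u$ into its even
and odd parts, the last integral for $\lambda=0$ and $u'=u$ becomes
\[
\iint\mu_e\Big((\vh\cdot a-\phi)\,\op Q^0[\vh\cdot a-\phi]
-(\vh\cdot b)\,\op Q^0[\vh\cdot b]\Big)\,dv\,dx.
\]
Expanding and substituting into \eqref{eq:m} gives (b).

Finally, \eqref{eq:kexplicit} shows that for $\lambda,\lambda'\ge0$
\[
|\fk^\lambda(u,u')-\fk^{\lambda'}(u,u')|
\le C\norm{(\op Q^\lambda-\op Q^{\lambda'})\ell u}_w\norm{u'}_\Omega,
\]
whence the norm continuity. The set $\{\tnorm u\le1\}$ is bounded in
$H^1(\Omega)$, by Poincar\'e's inequality ($1.5d$) or by Sobolev's inequality
$\norm y_{L^6}\le C\norm{\nabla y}$ ($3d$). By Rellich's theorem its image under
$\ell$ is precompact in $L^2_w$. On such a set the strong convergence
$\op Q^\lambda\to\op Q^0$ is uniform.
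\end{proof}

\begin{lemma}[Properties of $\op A_1^0$ and $\op A_3^0$]\label{lem:A}
Assume the hypotheses on the point $0$ in Theorem \ref{thm:1} or Theorem
\ref{thm:2}.
\begin{enumerate}[(a)]
\item The range of $\op B^0$ lies in that of $\op A_1^0$, and
$\norm{(\op A_1^0)^{-1}\op B^0a}_\Omega\le C\norm a_\Omega$. Hence $\op L^0$ is
self-adjoint on the domain of $\op A_2^0$, and $\negeig(\op L^0)<\infty$.
\item There are $\delta>0$ and a closed subspace $Y_+\subset Y$ of codimension
at most $\nu$ on which $\fq(y)\ge\delta\norm{\nabla y}^2$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\dot Y$ be the completion of $Y$ in the norm $\norm{\nabla y}$. In the
$1.5d$ case $\dot Y=Y$, and in the $3d$ case $\dot Y\subset L^6$. By Rellich's
theorem, $\fq$ is represented on $\dot Y$ by $1+\op K$, where $\op K$ is
compact, self-adjoint, and does not couple $\phi$ and $b$.

We claim that if $(\phi,0)\in\dot Y$ is a weak solution of
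$\op A_1^0\phi=\op B^0a$, then $\phi$ is in the domain of $\op A_1^0$. The
equation reads
\[
-\Delta\phi=\int\mu_e(\op Q^0-1)[\vh\cdot a-\phi]\,dv.
\]
The right side is in $L^2$ and is supported in $\Omega$. Its integral is zero
because $\mu_e/w\in\ker\op D$. In the $1.5d$ case the claim is then the usual
regularity for the Neumann problem. In the $3d$ case the Fourier transform of
the right side is $O(|k|)$. So that of $\phi\in L^6$ is $O(|k|^{-1})$, which is
square integrable near $k=0$, and $\phi\in H^2$.

Let $(\phi,b)\in\ker(1+\op K)$. The claim with $a=0$ gives
$\phi\in\ker\op A_1^0=\{0\}$. In the $3d$ case we also have $\op A_3^0b=0$, with
$b\in H^2_{loc}$ by elliptic regularity, so $b=0$ by hypothesis. By the Fredholm
alternative $1+\op K$ is invertible. Thus $\op A_1^0\phi=\op B^0a$ has a weak
solution with $\norm{\nabla\phi}\le C\norm a_\Omega$. The claim, together with
the remark after Lemma \ref{lem:poincare}, gives (a).

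Let $G\subset\dot Y$ be the span of the eigenvectors of $1+\op K$ with negative
eigenvalues. It is finite-dimensional, and $1+\op K\ge\delta>0$ on $G^\perp$.
Approximating a basis of $G$ by elements of the dense subspace $Y$, we obtain a
subspace of $Y$ of the same dimension on which $\fq$ is negative definite.
Therefore $\dim G\le\nu$, and (b) holds with $Y_+=Y\cap G^\perp$.
\end{proof}

\end{document}
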